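\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{indentfirst}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\qed{\hfill\nopagebreak\rule{5pt}{8pt}}
\def\pf{\noindent{\it Proof.} }
\newcommand{\T}{\mathcal{T}}

\title{\bf Complete determination of the rainbow numbers of matchings in plane triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\T_n$ be the class of plane triangulations of order $n$. The rainbow number $rb(\T_n,kK_2)$ is the least $r$ such that, whenever a member of $\T_n$ contains a matching of size $k$ and its edges receive at least $r$ colors, some such matching has $k$ different colors. Jendrol', Schiermeyer and Tu raised the problem of finding this number in 2014 and solved it for $k\le4$. For $k\ge7$ it has been known only when $n\ge 9k+3$. We apply the Gallai-Edmonds structure theorem to obtain all the remaining values. For $k\ge5$ and $n\ge2k$, the number is $3n-6$ if $n\le3k-7$, it is $3n-7$ if $n=3k-6$, and it is $2n+3k-14$ if $n\ge3k-5$. For $k\ge6$ and all $n\ge 2k$, the same proof gives the exact value on every closed surface that has a triangulation with $k-2$ vertices.\\[0.1in]
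{\bf Keywords:} rainbow number, matching, triangulation, surface.\\[0.1in]
{\bf AMS subject classification 2020:} 05C10, 05C35, 05C55, 05C70.
\end{abstract}

\section{Introduction}

All graphs below are finite and simple. We follow \cite{lp} for matchings and \cite{mt} for embeddings. An edge-colored graph is {\it rainbow} if its edges have pairwise different colors. For a class $\mathcal G$ of graphs and a graph $H$, the {\it rainbow number} $rb(\mathcal G,H)$ is the least $r$ with the following property: if a member of $\mathcal G$ contains $H$, then every coloring of its edges with at least $r$ colors has a rainbow copy of $H$. We write $kK_2$ for a matching of size $k$.

The subject goes back to Erd\H{o}s, Simonovits and S\'os \cite{ess}, who took the host graph to be complete. The rainbow numbers of matchings in complete graphs were found by Schiermeyer \cite{sch}, by Chen, Li and Tu \cite{clt}, and by Fujita, Kaneko, Schiermeyer and Suzuki \cite{fkss}. The class $\T_n$ of plane triangulations of order $n$ was first considered by Hor\v{n}\'ak, Jendrol', Schiermeyer and Sot\'ak \cite{hjss} for cycles, and by Jendrol', Schiermeyer and Tu \cite{jst} for matchings. For small matchings the following values are known.

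\begin{thm}\label{small} (Jendrol', Schiermeyer and Tu \cite{jst}; Qin, Lan and Shi \cite{qls})
\begin{itemize}
\item[(a)] $rb(\T_4,2K_2)=4$, and $rb(\T_n,2K_2)=2$ for $n\ge5$.
\item[(b)] $rb(\T_6,3K_2)=8$, and $rb(\T_n,3K_2)=n+1$ for $n\ge7$.
\item[(c)] $rb(\T_n,4K_2)=2n-1$ for $n\ge8$.
\item[(d)] $rb(\T_n,5K_2)=2n+1$ for $n\ge11$.
\end{itemize}
\end{thm}

For general $k$, the bounds of \cite{jst} were improved in \cite{qls}, \cite{cls} and \cite{qlsy}. The best results that we know of are these.

\begin{thm} (Chen, Lan and Song \cite{cls}; Qin, Lan, Shi and Yue \cite{qlsy})
\begin{itemize}
\item[(a)] $rb(\T_n,6K_2)=2n+4$ for $n\ge30$.
\item[(b)] $2n+3k-14\le rb(\T_n,kK_2)\le 2n+3k-13$ for $k\ge7$ and $n\ge3k-6$.
\item[(c)] $rb(\T_n,kK_2)=2n+3k-14$ for $k\ge7$ and $n\ge9k+3$.
\end{itemize}
\end{thm}

The problem makes sense for every $n\ge2k$. Thus it is open for $k=5$ and $n=10$, for $k=6$ and $12\le n\le29$, and for $k\ge7$ and $2k\le n\le9k+2$. We settle all these cases. In particular, the upper bound in (b) is attained at $n=3k-6$, and the lower bound is attained for every larger $n$.

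\begin{thm}\label{plane}
For all $k\ge5$ and $n\ge2k$,
\[
rb(\T_n,kK_2)=
\begin{cases}
3n-6, & n\le 3k-7;\\
3n-7, & n=3k-6;\\
2n+3k-14, & n\ge3k-5.
\end{cases}
\]
\end{thm}

The proof is not special to the plane. Let $\T_n(\Sigma)$ be the class of triangulations of order $n$ of a closed connected surface $\Sigma$, orientable or not.

\begin{thm}\label{surface}
Let $k\ge6$, and let $\Sigma$ be a surface of Euler genus $g$ that has a triangulation with $k-2$ vertices. For all $n\ge2k$,
\begin{equation}\label{formula}
rb(\T_n(\Sigma),kK_2)=
\begin{cases}
3n-6+3g, & n\le 3k-7+2g;\\
3n-7+3g, & n=3k-6+2g;\\
2n+3k-14+5g, & n\ge3k-5+2g.
\end{cases}
\end{equation}
\end{thm}

This covers $k\ge6$ for the sphere, $k\ge8$ for the projective plane, $k\ge9$ for the torus, and all but finitely many $k$ for any fixed surface.

Our method comes from Chen, Li and Tu \cite{clt}. They keep one edge of each color, apply the Gallai-Edmonds structure theorem to the resulting subgraph, and then examine the color of an edge that joins two unsaturated vertices. The structure of maximum matchings is also used in \cite{qlsy}, together with the edge bound for planar bipartite graphs. We add two ingredients. First, we count the edges that were discarded, by comparing components in the subgraph with components in the triangulation. Second, we minimize the separating set over all choices of the subgraph. Together these leave a single rigid configuration.

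\section{Preliminaries}

We write $c(G)$ for the number of components of a graph $G$, and $o(G)$ for the number of those of odd order. The subgraph induced by $S$ is $G[S]$. If $h$ is not an edge of $G$, then $G-h$ means $G$.

Throughout, $\Sigma$ has Euler genus $g$, that is, Euler characteristic $2-g$. Plane graphs are regarded as graphs on the sphere, where $g=0$. A {\it triangulation} of $\Sigma$ is an embedded graph in which every face is an open disc bounded by a triangle. The vertices of this triangle are the {\it corners} of the face. A triangulation of order $n$ has $3n-6+3g$ edges and $2n-4+2g$ faces. If $n\ge4$, then the neighbors of each vertex form a cycle in their cyclic order, and different faces have different sets of corners. If $n\ge5$, then no two vertices of degree $3$ are adjacent.

The first lemma is standard, and we include its short proof.

\begin{lem}\label{comp}
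\begin{itemize}
\item[(a)] A graph of order $s\ge3$ embedded in $\Sigma$ has at most $2s-4+2g$ faces, with equality only if it is a triangulation.
\item[(b)] Let $T$ be a triangulation of order at least $4$, and let $S\subseteq V(T)$. Then each face of $T[S]$ contains at most one component of $T-S$. Hence $T$ is $3$-connected, and $c(T-S)\le2|S|-4+2g$ if $|S|\ge3$.
\end{itemize}
\end{lem}

\pf (a) Let the graph have $e$ edges and $f$ faces. We may assume $f\ge2$. Then the boundary of every face contains a cycle, so $3f\le2e$. Also $s-e+f\ge2-g$, with equality only if all faces are discs. These two inequalities give the bound and the case of equality.

(b) Any two faces of $T$ lying in one face of $T[S]$ are linked by a sequence of faces of $T$ in which consecutive members share an edge not in $T[S]$. Such an edge has an end outside $S$, and the corners of a face are pairwise adjacent. So the vertices lying in one face of $T[S]$ induce a connected graph. The rest follows from (a) and the fact that a graph of order at most $2$ has only one face.\qed

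\begin{lem}\label{faces}
In a triangulation of order $s$, every nonempty set $X$ of vertices meets the boundaries of at least $\min\{2|X|+1,\,2s-4+2g\}$ faces.
\end{lem}

\pf If $|X|\ge s-2$, then every face has a corner in $X$. Otherwise delete $X$. The faces with no corner in $X$ remain faces, and at least one further face appears. By Lemma \ref{comp}(a), the former number at most $2(s-|X|)-5+2g$. Subtract this from $2s-4+2g$.\qed

\medskip
For a graph $G$, let $D(G)$ consist of the vertices that some maximum matching misses. Let $A(G)$ consist of the vertices outside $D(G)$ that have a neighbor in $D(G)$, and let $C(G)$ consist of all other vertices. A graph is {\it factor-critical} if deleting any one vertex leaves a graph with a perfect matching.

\begin{thm}\label{ge} (Gallai-Edmonds, see \cite{lp})
The components of $G[D(G)]$ are factor-critical, and $G[C(G)]$ has a perfect matching. If the maximum size of a matching in $G$ is $\nu$, then
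\[
o(G-A(G))=|A(G)|+|V(G)|-2\nu .
\]
\end{thm}

The next lemma is needed only for $k=5$ and $n=10$.

\begin{lem}\label{tiny}
Let $T$ be a plane triangulation of order $5$, $7$ or $9$, let $a$ be a vertex, and let $h$ be any edge. If $T-a-h$ has no perfect matching, then $T$ has order $9$, the degree of $a$ is at least $6$, and every face has a corner of degree at most $4$.
\end{lem}

\pf Applying Theorem \ref{ge} to $T-a-h$, we obtain a set $Z$ containing $a$ with $c(T-Z-h)\ge|Z|+1$. By Lemma \ref{comp}, the left side is at most $|Z|$ when $|Z|\le3$. Hence $T$ has order $9$, $|Z|=4$, and $T-Z$ has five vertices and no edge other than $h$. By Lemma \ref{comp} again, $T[Z]=K_4$, and each of its four faces contains one or two vertices. So the vertices in $Z$ have degree at least $6$, the other vertices have degree at most $4$, and every face of $T$ has a corner outside $Z$.\qed

\section{Main results}

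By Theorem \ref{small}(d), both Theorem \ref{plane} and Theorem \ref{surface} will follow once (\ref{formula}) is proved in the following two situations:
\begin{itemize}
\item[(I)] $k\ge6$, $n\ge2k$, and $\Sigma$ has a triangulation with $k-2$ vertices;
\item[(II)] $k=5$, $n=10$, and $\Sigma$ is the sphere.
\end{itemize}
Let $r$ denote the right side of (\ref{formula}). We begin with the lower bound. For the sphere and $k\ge6$, the bound in the range $n\ge3k-5$ is due to Chen, Lan and Song \cite{cls}.

\begin{prop}\label{lower}
In situations (I) and (II), $rb(\T_n(\Sigma),kK_2)\ge r$.
\end{prop}

\pf Start with a triangulation on a set $S$ of $s=k-2$ vertices, a triangle in situation (II). It has $\varphi=2s-4+2g$ faces. To {\it fill} a face $xyz$, put into it a {\it center} $o$ adjacent to $x,y,z$. Inside the triangle $oxy$ we may also add a {\it leg}, which is a path starting at $o$ whose other vertices are all adjacent to $x$ and $y$. The same can be done in $oyz$ and $oxz$. The result is again a triangulation.

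In each construction below, one special face $\Phi$ receives legs, and every other filled face receives only a center. At most $k-2$ edges of a matching meet $S$, so every $kK_2$ has two edges inside $\Phi$. We color the edges inside $\Phi$ so that any two disjoint ones have the same color, and we give every other edge its own color. Then there is no rainbow $kK_2$. It remains to count the colors and to check that a $kK_2$ exists.

By Lemma \ref{faces} and Hall's theorem, if $\varphi\ge s$, then the vertices of $S$ can be assigned distinct incident faces. If $\varphi\ge s+1$, this can be done without using $\Phi$.

\smallskip
Case 1. $2k\le n\le3k-7+2g$.

Put $j=n-k-2$, so that $s\le j\le\varphi-1$. Fill $\Phi$ with a path on four vertices. Fill $j$ other faces, including $s$ faces assigned to the vertices of $S$. The graph has order $n$ and contains a $kK_2$. Give the two end edges of the path one color and the middle edge another. There are $3n-7+3g$ colors.

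\smallskip
Case 2. $n=3k-6+2g$.

Fill all faces, and give $\Phi$ three legs of lengths $1$, $1$ and $2$. The order is $s+5+(\varphi-1)=n$. Give the three pendant edges of the tree in $\Phi$ one color and its fourth edge another. There are $3n-8+3g$ colors.

The tree has two disjoint edges, and they leave one leaf uncovered. If $\varphi\ge s+1$, match $S$ to centers outside $\Phi$. Otherwise $g=0$ and $s=4$. Then match the uncovered leaf to a corner of $\Phi$, and the other three vertices of $S$ to the three other centers.

\smallskip
Case 3. $n\ge3k-5+2g$.

Fill all faces, and give $\Phi$ one leg of length $n-3k+10-2g\ge5$. Give all edges of the leg the same color. The order is $n$, and there are $2n+3k-15+5g$ colors.

Take the last four vertices of the leg as two disjoint edges. If $s\ge4$, match $S$ to centers. If $s=3$, match $S$ to the two centers and one further vertex of the leg.

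\smallskip
In each case we have used $r-1$ colors.\qed

\begin{thm}\label{upper}
In situations (I) and (II), $rb(\T_n(\Sigma),kK_2)\le r$.
\end{thm}

\pf Suppose that $T\in\T_n(\Sigma)$ contains a $kK_2$ and is colored with at least $r$ colors, but has no rainbow $kK_2$. After merging color classes, we may assume that there are exactly $r$ colors. If $n\le3k-7+2g$, then $T$ itself is rainbow, which is absurd. So $n\ge3k-6+2g$.

A {\it representing subgraph} is a spanning subgraph $G$ of $T$ with exactly one edge of each color. The edges of $T$ not in $G$ are {\it omitted}. Their number $m$ satisfies
\begin{equation}\label{m}
m=1\ \text{ if } n=3k-6+2g,\qquad m=n-3k+8-2g\ge3\ \text{ otherwise}.
\end{equation}
In both cases $m\le n-3k+8-2g$. If $e$ is omitted and $h$ is the edge of $G$ with the color of $e$, then $G-h+e$ is again a representing subgraph.

Call $S$ a {\it barrier} of $G$ if
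\[
o(G-S)\ge|S|+n-2k+2 .
\]
A representing subgraph $G$ has no $kK_2$, so $A(G)$ is a barrier by Theorem \ref{ge}. Among all representing subgraphs and all their barriers, choose $G$ and $S$ with $s=|S|$ as small as possible.

\medskip
\noindent{\bf Claim 1}: $s\le k-2$.

Since $o(G-S)\le n-s$, we have $s\le k-1$. Suppose that $s=k-1$. Then $U=V(T)\setminus S$ is independent in $G$. As $T$ contains a $kK_2$, it has an edge $uv$ with $u,v\in U$. Let $G'$ be the representing subgraph obtained by exchanging $uv$ for the edge of its color.

In $G'$ the set $S$ cannot be matched into $U\setminus\{u,v\}$, since adding $uv$ would give a rainbow $kK_2$. By Hall's theorem there are a nonempty $X\subseteq S$ and a set $Y\subseteq U\setminus\{u,v\}$ of size $|X|-1$ that contains all $G'$-neighbors of $X$ in $U\setminus\{u,v\}$. In $G'-(S\setminus X)$, the $n-k-|X|$ vertices of $U\setminus(Y\cup\{u,v\})$ are isolated. The other $2|X|+1$ vertices give at least one more odd component. So $S\setminus X$ is a barrier of $G'$, contrary to the choice of $S$.

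\medskip
\noindent{\bf Claim 2}: $s\ge3$.

Suppose that $s\le2$, and put $q=c(G-S)\ge s+n-2k+2$.

\smallskip
Case I. $k\ge6$.

The graph $T-S$ is $(3-s)$-edge-connected. If $s=2$, then $m\ge q-1$, and if $s=1$, then $m\ge q$. Either way $m\ge n-2k+3$, and (\ref{m}) gives $k\le5$. If $s=0$, then $m\ge\frac32(n-2k+2)$, and (\ref{m}) gives $n\le10$. Both conclusions are false.

\smallskip
Case II. $k=5$ and $n=10$.

Here $T$ has $24$ edges, $G$ has $21$ edges, and $m=3$.

Subcase II.1. $s=0$. A plane graph of order $j$ has at most $3j-3$, $3j-5$ or $3j-6$ edges according as $j=1$, $j=2$ or $j\ge3$. Since $G$ is disconnected and has $21$ edges, it consists of an isolated vertex $v$ and a triangulation $T'$ of order $9$. The three neighbors of $v$ in $T$ are the corners of a face of $T'$. Let $a$ be one of them with least degree in $T'$, and let $h$ be the edge of $G$ with the color of $va$. By Lemma \ref{tiny}, $T'-a-h$ has a perfect matching. Adding $va$ gives a rainbow $5K_2$.

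Subcase II.2. $s=1$. For a component $C$ of $G-S$, the graph $G[C\cup S]$ has at most $3|C|-2$ edges, and at most $3|C|-3$ if $|C|>1$. Since $q\ge3$ and $G-S$ has nine vertices, $G$ has at most $20$ edges, a contradiction.

Subcase II.3. $s=2$. Let $S=\{x,y\}$. As $T-S$ is connected and $m=3$, the graph $G-S$ has exactly four components. Their orders are $5,1,1,1$ or $3,3,1,1$. The omitted edges are bridges of $T-S$ and join these components in a tree. We simply call them bridges. Both faces at a bridge have their third corner in $S$, so its ends are adjacent to $x$ and $y$.

Let $C$ be a component of $G-S$. There is a path from $x$ to $y$ outside $C$, so $T[C\cup S]+xy$ is planar. Hence at most $3|C|-1$ edges lie in $C$ or join $C$ to $S$. Summing, and adding the bridges and the possible edge $xy$, we get at most $24$ edges. So equality holds throughout: $xy$ is an edge, and every $T[C\cup S]$ is a triangulation.

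Let $b=tt'$ be a bridge with $t\in C$ and $t'\in C'$, and let $h$ be the edge of $G$ with its color. The two other components, together with $x$ and $y$, have a perfect matching in $G-h$. Indeed, assign $x$ to one of them and $y$ to the other, in such a way that $h$ does not join a one-vertex component to its assigned vertex, and use Lemma \ref{tiny} for larger components. Therefore
\begin{equation}\label{bridge}
G[(C-t)\cup(C'-t')]-h\ \text{ has no perfect matching.}
\end{equation}

In particular, no bridge joins two one-vertex components. If the orders are $5,1,1,1$, the three one-vertex components thus have degree $3$ in $T$. Each forms a face with $xy$, which is impossible.

Let the orders be $3,3,1,1$. If a bridge ends at a vertex $t$ of a component $C$ of order $3$, then $c(T-\{x,y,t\})\le2$ shows that $C-t$ is an edge and that no other bridge ends at $t$. By (\ref{bridge}), each bridge has the color of such an edge $C-t$ at one of its ends. There are three bridges, so some component $C=\{t_1,t_2,w\}$ has bridges at $t_1$ and $t_2$ with the colors of $t_2w$ and $t_1w$. Take these two bridges, and match what remains of the components at their other ends. As $T[C\cup S]$ is $K_5$ minus an edge, we may match $w$ to a vertex of $S$, say $x$. Finally, take a perfect matching of the fourth component together with $y$. This is a rainbow $5K_2$, and Claim 2 is proved.

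\medskip
Now put $F=T-S$. Adding an edge lowers the number of components by at most one. So Lemma \ref{comp} and Claims 1 and 2 give
\[
m\ \ge\ c(G-S)-c(F)\ \ge\ (s+n-2k+2)-(2s-4+2g)\ \ge\ n-3k+8-2g .
\]
By (\ref{m}), this is impossible if $n=3k-6+2g$. Hence $n\ge3k-5+2g$, $m\ge3$, and equality holds at every step. This yields the following structure.
\begin{itemize}
\item We have $s=k-2$, and $T[S]$ is a triangulation. Each of its faces contains exactly one component of $F$, and each corner of the face has a neighbor in that component.
\item The graph $G-S$ has $n-k$ components, all odd, on $n-k+2$ vertices. So it consists of one component $K$ of order $3$ and of isolated vertices, which we call {\it single}.
\item All omitted edges lie in $F$, and they form a forest on the components of $G-S$. Thus $K$ is an induced path or a triangle in $T$, and $F$ has no cycle except possibly $K$.
\end{itemize}
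Let $\Phi$ be the face of $T[S]$ that contains $K$. For $w\in V(F)$, let $d_S(w)$ and $d_F(w)$ count the neighbors of $w$ in $S$ and in $F$. Note that $d_S(w)\le3$, and that equality holds for at most one vertex in each face of $T[S]$.

\medskip
\noindent{\bf Claim 3}:
\begin{itemize}
\item[(a)] If $w\in V(F)$ lies on no triangle of $F$, then $d_S(w)\ge\max\{2,d_F(w)\}$. If $K$ is a triangle and $w\in K$, then $d_S(w)\ge d_F(w)-1\ge1$.
\item[(b)] At most one vertex $w$ of $F$ has $d_S(w)=1$. We call it {\it poor}.
\item[(c)] For each corner $y$ of $\Phi$ there is an edge $f$ of $K$ such that $y$ has a neighbor inside $\Phi$ that is not an end of $f$.
\end{itemize}

Two neighbors of $w$ in $F$ that are consecutive around $w$ form a triangle with $w$, and this triangle must be $K$. As $w$ has degree at least $3$, part (a) follows. A poor vertex therefore lies on the triangle $K$ and has degree $3$ in $T$, which gives (b).

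Part (c) could fail only if $K$ is a path $aob$ and $o$ is the only neighbor of $y$ inside $\Phi$. By (a), both $a$ and $b$ are then adjacent to the other two corners $y',y''$. So $\{a,b,y\}$ and $\{o,y',y''\}$ span a $K_{3,3}$ in a closed disc, which is impossible.

\medskip
\noindent{\bf Claim 4}:
\begin{itemize}
\item[(a)] Every omitted edge meets $K$.
\item[(b)] An omitted edge that is disjoint from an edge $f$ of $K$ has the color of $f$.
\item[(c)] No two disjoint omitted edges have the colors of two different edges of $K$.
\end{itemize}

For disjoint edges $e,f$ of $F$, let $R$ be the set of vertices of $F$ on neither of them. Suppose that $e$ is omitted, that $h\in E(G)$ has the color of $e$, and that $f\ne h$ is an edge of $K$. Then
\begin{equation}\label{nomatch}
S\ \text{ cannot be matched into $R$ in } G-h,
\end{equation}
since adding $e$ and $f$ would give a rainbow $kK_2$. Likewise, if $e$ and $f$ are two edges that violate (c), then $S$ cannot be matched into $R$ in $G$.

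\smallskip
Case I. $k\ge6$.

Here $s\ge4$ and $|R|=n-s-4\ge2s-3$. Let $e,f$ be any disjoint edges of $F$, and let $h$ be any edge. Suppose that a set $X\subseteq S$ has fewer than $|X|$ neighbors in $R$ in $G-h$.

By Claim 3, a set of size $s$ has at least $2s-4\ge s$ such neighbors, and a set of size $s-1$ has at least $2s-5\ge s-1$. So $|X|\le s-2$. By Lemma \ref{faces}, at least $|X|+2$ faces of $T[S]$ have a corner in $X$.

Call such a face {\it lost} if it contains no vertex of $R$ joined to $X$ in $G-h$. At least three faces are lost. A face can be lost only if it contains $e$ or $f$, or if $h$ joins its only corner in $X$ to a vertex inside it. Consequently,
\begin{equation}\label{three}
\text{$h$ joins $S$ to $F$, and $e,f,h$ lie in three different lost faces.}
\end{equation}

In particular, $S$ can be matched into $R$ in $G-h$ whenever $e$ and $f$ lie in the same face or $h$ does not join $S$ to $F$. This proves (c). It also proves (b) for omitted edges inside $\Phi$. Since $K$ has two edges of different colors, it follows that these omitted edges meet $K$.

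It remains to exclude an omitted edge $e$ outside $\Phi$. Let $h\in E(G)$ have its color. By (\ref{nomatch}) and (\ref{three}), applied with any edge $f\ne h$ of $K$, the edge $h$ joins some $x\in S$ to a vertex inside a face $\Psi\ne\Phi$. If $x$ is a corner of $\Phi$, let $y=x$. Otherwise let $y$ be a corner of $\Phi$ that is not a corner of $\Psi$. Choose $f$ for $y$ by Claim 3(c). By (\ref{nomatch}) and Hall's theorem there is a set $X$ as above, and (\ref{three}) holds.

Since $\Phi$ is lost, $y\notin X$. Since $\Psi$ is lost, $x\in X$, and the other two corners of $\Psi$ are not in $X$. Thus $y\ne x$, so $x$ is not a corner of $\Phi$. As $X$ contains a corner of $\Phi$ and misses three vertices of $S$, we get $2\le|X|\le s-3$. By Lemma \ref{faces}, at least $2|X|+1$ faces have a corner in $X$, and only three are lost. So $X$ has at least $2|X|-2\ge|X|$ neighbors in $R$ in $G-h$, a contradiction.

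\smallskip
Case II. $k=5$ and $n=10$.

Here $S$ is a triangle with two faces $\Phi$ and $\Phi'$, and there are four single vertices. Each of them has at least two neighbors in $S$. Let $e$ be an omitted edge, let $h\in E(G)$ have its color, and put $G'=G-h+e$. By the choice of $S$, the graph $G'$ has no barrier of size $2$. That is, deleting two vertices from $G'$ never leaves four odd components.

Subcase II.1. $e$ meets $K$ and is disjoint from an edge $f\ne h$ of $K$.

Then $R$ consists of three single vertices. In $G'$, any two vertices of $S$ together have at least two neighbors in $R$, and $S$ has three. By (\ref{nomatch}) and Hall's theorem, some $z\in S$ has no $G'$-neighbor in $R$. Deleting the other two vertices of $S$ from $G'$ leaves three isolated vertices and a set of five vertices. This gives four odd components, a contradiction. So (b) holds for omitted edges that meet $K$.

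Subcase II.2. $e$ is disjoint from $K$.

Let $p,q$ be the single vertices not on $e$. Call $w\in K$ {\it good} if $K-w$ is an edge different from $h$. By (\ref{nomatch}), $S$ cannot be matched to $\{w,p,q\}$ in $G'$ for any good $w$.

Suppose that every vertex of $S$ has a $G'$-neighbor in $\{p,q\}$. Then $p$ and $q$ can be matched to $S-v$ in $G'$ for every $v\in S$, with at most one exception. An exception occurs only if $h$ is incident with $p$ or $q$. If $h\in E(K)$, take any good $w$. Otherwise take a good $w$ that is not poor. In both cases $w$ has a $G'$-neighbor in $S$ that is not the exception, a contradiction.

We may therefore write $S=\{x,y,z\}$, where $z$ has no $G'$-neighbor in $\{p,q\}$. Then $p,q$ can be matched to $x,y$ in $G'$, so no good vertex is adjacent to $z$ in $G'$. Moreover, $p$ and $q$ are isolated in $G'-\{x,y\}$.

If $z$ has no $G'$-neighbor in $K$, then $K$ and the triple consisting of $z$ and the ends of $e$ give two more odd components of $G'-\{x,y\}$. If $K$ is a path $aob$ and $h=ob$, then $b$ is good and hence isolated in $G'-\{x,y\}$, and the other five vertices give a fourth odd component. Both are impossible. So $z$ has a $G'$-neighbor $o\in K$ that is not good, and one of the following holds.
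\begin{itemize}
\item $K$ is a triangle and $h=K-o$.
\item $K$ is a path $aob$, and $a$ and $b$ are good. Then $h\in\{za,zb\}$, for otherwise $\{a,b,z\}$ and $\{o,x,y\}$ would span a $K_{3,3}$.
\end{itemize}
Either way, $h$ is not incident with $p$ or $q$. So the neighbors of $p$ and $q$ in $S$ are exactly $x$ and $y$, and the neighbor of $z$ inside $\Phi'$ is an end of $e$. We have shown:
\begin{itemize}
\item[($*$)] every omitted edge disjoint from $K$ lies in $\Phi'$, and the two single vertices not on it have the same set of exactly two neighbors in $S$.
\end{itemize}

The component of $F$ in $\Phi'$ is a tree, say of order $j$. It sends $3j-(j-1)=2j+1$ edges to $S$, so one of its vertices $o'$ is adjacent to all of $S$. By ($*$), every omitted edge disjoint from $K$ contains $o'$. Hence the other three single vertices have $d_F=1$.

Write $e=o'u$. The vertices $p$ and $q$ have degree $3$, and each forms a face of $T$ with $xy$. So one of them, say $p$, lies in $\Phi'$. Applying ($*$) to $o'p$, we see that $u$ has the same neighbors in $S$ as $q$. Then $u$ forms a third face with $xy$, a contradiction. This proves (a), and with it (b).

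Finally, (a) shows that $\Phi'$ contains just one vertex, which is adjacent to all of $S$. For two disjoint omitted edges, the set $R$ consists of this vertex, another single vertex and a vertex of $K$. These have three, at least two and at least one neighbor in $S$, respectively. So $S$ can be matched to $R$ in $G$. This proves (c) and completes Claim 4.

\medskip
We now distinguish two cases according to the shape of $K$, and show in each that $m\le2$.

\smallskip
Case 1. $K$ is a triangle.

By Claim 4(a) and (b), every omitted edge has one end in $K$ and has the color of the opposite edge of $K$. Omitted edges at different vertices of $K$ would be disjoint, because $K$ is the only cycle of $F$. So by Claim 4(c), all omitted edges meet $K$ in the same vertex $a$. Claim 3(a) gives
\[
m+2=d_F(a)\le d_S(a)+1\le4 .
\]

Case 2. $K$ is a path $aob$.

An omitted edge at $a$ has the color of $ob$, and an omitted edge at $b$ has the color of $oa$. Two such edges would be disjoint, because $F$ is a forest. By Claim 4(c), we may assume that there is no omitted edge at $b$. By Claim 3(a), $d_F(a)\le d_S(a)\le3$ and $d_F(o)\le d_S(o)\le3$. At most one of $a$ and $o$ is adjacent to all three corners of $\Phi$. Hence
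\[
m=(d_F(a)-1)+(d_F(o)-2)\le2 .
\]

Both cases contradict $m\ge3$, and the theorem follows.\qed

\medskip
Proposition \ref{lower} and Theorem \ref{upper} prove Theorem \ref{surface}. Taking $g=0$ and adding Theorem \ref{small}(d), we obtain Theorem \ref{plane}. Together with Theorem \ref{small}(a)--(c), this determines $rb(\T_n,kK_2)$ for all $k\ge2$ and $n\ge2k$.

\end{document}
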